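\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pos}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Ru}{\mathcal R}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}}

\title{A short proof of the characterization of\\ entropy dimensions of minimal $\Z^d$-SFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gangloff and Sablik proved that the entropy dimensions of minimal $\Z^3$-SFT are the $\Delta_2$-computable numbers in $[0,2]$. We give a short proof, valid in every dimension $d\ge2$ with the interval $[0,d-1]$, by superimposing periodic configurations, each of which forces the next one.
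\end{abstract}

\section{Introduction}

Several invariants of multidimensional subshifts of finite type (SFT) take exactly the values that computability theory allows. Hochman and Meyerovitch~\cite{HM} showed this for the entropy. Meyerovitch~\cite{Mey} then showed that the entropy dimensions of $\Z^d$-SFT are the $\Delta_2$-computable numbers in $[0,d]$. Both proofs run Turing machines in arbitrarily large regions.

Such constructions are hard to make minimal. By compactness, some configurations contain an infinite computation region, and whatever happens there has to be reproduced in the finite ones. Durand and Romashchenko~\cite{DR} achieve this in self-simulating tilings, by reserving places for all possible fragments of computation. Gangloff and Sablik~\cite{GS} achieve it in a three-dimensional Robinson tiling, by running through all the behaviors of the machines with counters whose periods are distinct Fermat numbers. They obtain the case $d=3$ of the following theorem.

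\begin{theorem}\label{thm.main}
Let $d\ge2$. A real number is the entropy dimension of a minimal $\Z^d$-SFT if and only if it is $\Delta_2$-computable and lies in $[0,d-1]$.
\end{theorem}

The statement for all $d\ge2$ appears in~\cite{Gan}. To our knowledge, the construction has been written out only for $d=3$.

Our proof has no computation regions. Each level of a dyadic hierarchy carries one periodic configuration, given by an explicit formula, and the passage from a level to the next performs \emph{one step} of a register machine. The levels that escape to infinity carry a bounded amount of information, so minimality follows from the fact that a non-increasing sequence of finite sets is eventually constant. We need no classification of infinite supertiles, no simulation of faulty computations, no coprime periods and no fixed-point theorem. The only result used without proof is that register machines compute all computable functions~\cite{Min}.

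Several ingredients are borrowed. The dyadic hierarchy, and the way its lines recognize one another when they cross, go back to Robinson~\cite{Rob}; see also~\cite{Moz,Oll,HM}. Producing many patterns in a minimal SFT by cycling through them with binary counters is the idea of~\cite{GS}. Binary counters are also combined with Robinson tilings in~\cite{SSU}, and register machines are embedded in SFT, through their space-time diagrams, in~\cite{ST}. Callard, Guillon, Paviet Salomon and Vanier~\cite{CGPV} give a general soficity criterion for hierarchies of configurations linked by local rules. Soficity would not suffice here, since the SFT itself must be minimal. The ``only if'' part of the theorem is proved by known arguments, included for completeness.

Section~\ref{sec.def} fixes the notation. Section~\ref{sec.walls} turns suitable sequences of periodic configurations into minimal SFT. Section~\ref{sec.obs} proves the ``only if'' part, and Sections~\ref{sec.real} to~\ref{sec.prop} prove the ``if'' part.

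\section{Definitions}\label{sec.def}

We fix $d\ge2$. Logarithms are in base $2$. The canonical basis of $\Z^d$ is $\e^1,\dots,\e^d$, its sum is $\one$, and $\Pos=\{1,2,\dots\}^d$. For $t\in\Z$, let $\nu(t)$ be its $2$-adic valuation, with $\nu(0)=\infty$, and let $b_k(t)=\fl{t/2^k}\bmod2$ be its $k$th binary digit. Floors, residues and digits of vectors are taken coordinatewise. Observe that
\begin{equation}\label{eq.digit}
\big(b_k(t-1),b_k(t)\big)=
\begin{cases}
(0,0)\text{ or }(1,1)&\text{if }\nu(t)<k,\\
(0,1)&\text{if }\nu(t)=k,\\
(1,0)&\text{if }\nu(t)>k.
\end{cases}
\end{equation}

\subsection{Subshifts}

A \textbf{configuration} is a map $x$ from $\Z^d$ to a finite alphabet $\A$. Its translates are given by $(\sigma^tx)(u)=x(u+t)$, and $t$ is a \textbf{period} of $x$ if $\sigma^tx=x$. An \textbf{SFT} is the set of configurations that avoid a given finite list of finite patterns. It is \textbf{minimal} if it is non-empty and all its configurations contain the same finite patterns. An \textbf{$n$-block} is a pattern on a cube of side $n$, up to translation. We write $N_n(x)$ and $N_n(X)$ for the number of $n$-blocks occurring in a configuration $x$ and in an SFT $X$.

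\subsection{Computability notions}

A real number is \textbf{$\Delta_2$-computable} if it is the limit of a computable sequence of rationals.

A \textbf{register machine} has finitely many states and finitely many registers with values in $\N$. It starts from a prescribed state and prescribed values. At each step, the state and the set of registers equal to zero determine the next state and an integer increment for each register. The increments lie in $[-1,a]$ for a constant $a\ge1$, and a register equal to zero is never decremented. Every computable function $\N\to\N$ is computed by such a machine with $a=1$, the input and the output being held in registers~\cite{Min}.

\subsection{Entropy dimension}

The \textbf{entropy dimension} of $X$ is
\[D_h(X)=\lim_{n\to\infty}\frac{\log\log N_n(X)}{\log n},\]
when the limit exists. By convention it is $0$ if $X$ is a single point. Since $N_n(X)$ is non-decreasing, it is enough to take the limit along the powers of two.

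\section{Dyadic walls: a rigid hierarchy}\label{sec.walls}

\subsection{Towers}

A \textbf{local rule} is a condition on pairs $(y,z)$ of configurations which inspects, for every $u$, the configuration $y$ near $2u$ and the configuration $z$ near $u$. Formally, there are a cube $B=[-r,r]^d$ and a set $\Ru\subset\A^B\times\A^B$, and the condition is
\[\big((\sigma^{2u+\one}y)|_B,\ (\sigma^uz)|_B\big)\in\Ru\qquad\text{for all }u\in\Z^d.\]

\begin{definition}
A \textbf{tower} is a sequence $(y_k)_{k\ge0}$ of configurations on one finite alphabet $\A$ such that:
\begin{itemize}
\item[(T1)] the group of periods of $y_k$ is $2^{p_k}\Z^d$, where $(p_k)$ is non-decreasing;
\item[(T2)] there is a map $\pi$ on $\A$ with $\pi(y_k(u))=u\bmod2$ for all $k$ and $u$;
\item[(T3)] there is a local rule, satisfied by all the pairs $(y_k,y_{k+1})$, such that whenever $(y_k,z)$ satisfies it, $z=\sigma^ty_{k+1}$ for some $t$ with $2t\in2^{p_k}\Z^d$.
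\end{itemize}
\end{definition}

A tower remains a tower when its first terms are deleted. This section proves the following statement.

\begin{proposition}\label{prop.tower}
Let $(y_k)$ be a tower. After deleting finitely many initial terms and renumbering, there are a minimal $\Z^d$-SFT $X$ and a constant $C$ such that for all $h\ge1$,
\begin{equation}\label{eq.bounds}
\max_{1\le k\le h}\log N_{2^{h-k}}(y_k)\ \le\ \log N_{2^h}(X)\ \le\ C\sum_{k=0}^h\log N_{2^{h-k}}(y_k).
\end{equation}
\end{proposition}

We first recode the tower. Let $B$ and $\Ru$ describe the rule of (T3). We call the elements of $\Ru$ \textbf{labels}, and set
\[\lambda_k(c)=\big((\sigma^{2c+\one}y_k)|_B,\ (\sigma^cy_{k+1})|_B\big)\in\Ru.\]
By (T2), the label $\lambda_k(c)$ displays $c\bmod2$, which we call its \textbf{parity}. For all $c$ and $j$:
\begin{itemize}
\item[(L1)] the second components of $\lambda_k(c)$ and $\lambda_k(c+\e^j)$, centered at $c$ and $c+\e^j$, agree where they overlap;
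\item[(L2)] if $k\ge1$, the first component of $\lambda_k(c)$ is the second component of $\lambda_{k-1}(2c+\one)$.
\end{itemize}

\begin{lemma}\label{lem.labels}
Let $k\ge1$. If $\mu:\Z^d\to\Ru$ satisfies (L1) and (L2) in place of $\lambda_k$, then $\mu=\sigma^t\lambda_k$ for some $t$ with $2t\in2^{p_k}\Z^d$.
\end{lemma}

\begin{proof}
By (L1) the second components assemble into a configuration $z$. By (L2) we have $\mu(c)=((\sigma^{2c+\one}y_k)|_B,(\sigma^cz)|_B)$ for all $c$, so $(y_k,z)$ satisfies the rule. Now (T3) gives $z=\sigma^ty_{k+1}$ and $y_k=\sigma^{2t}y_k$.
\end{proof}

\subsection{The subshift}

The \textbf{wall} of direction $i$ through $u$ is the hyperplane $\{v\in\Z^d:v_i=u_i\}$, and its \textbf{level} is $\nu(u_i)$. The \textbf{cell} $c$ of level $k$ is the cube $2^{k+1}c+[0,2^{k+1})^d$. It meets exactly $d$ walls of level $k$, which cross at its center $2^k(2c+\one)$. We write $\lambda_k(c)$ on these pieces of wall. Precisely, for $u_i\ne0$ we put
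\[\xi_i(u)=\big(\lambda_k(\fl{u/2^{k+1}}),\ b_k(u)\big),\qquad\text{where }k=\nu(u_i).\]
This \textbf{color} consists of a label and a vector of $d$ \textbf{bits}. The bits are $b_k(u)$, and the parity of the label is $b_{k+1}(u)$. Along a wall of level $k$, the color depends only on $\fl{u/2^k}$.

Let $T_k=2^{k+1+p_{k+1}}$ and $\xi_0(u)=u\bmod T_0$. Translations in $T_k\Z^d$ preserve $\xi_0$ and the colored walls of level at most $k$. We call $\xi=(\xi_0,\dots,\xi_d)$ the \textbf{model}. All its components are defined on $\Pos$.

The \textbf{star} at $u$ of $x=(x_0,\dots,x_d)$ is the family of colors
\[x_i(u-\epsilon),\qquad 1\le i\le d,\quad\epsilon\in\{0,1\}^d,\quad\epsilon_i=0.\]
Let $S_K$ be the set of stars of $\xi$ at the points of $2^K\Pos$. These sets are finite and $S_{K+1}\subset S_K$, so they are all equal from some index $K_0$ on. Since $\fl{(2^{K_0}u-\epsilon)/2^{K_0}}=u-\epsilon$, the star of $\xi$ at $2^{K_0}u$ is the star at $u$ of the model of the tower $(y_{K_0+k})_{k\ge0}$. We delete the first $K_0$ terms of the tower, and from now on
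\begin{equation}\label{eq.stars}
S_K=S_0\qquad\text{for all }K.
\end{equation}
The SFT $X$ is defined as follows.

\head{Symbols:} each position $u$ carries an element $x_0(u)$ of $(\Z/T_0\Z)^d$ and $d$ colors $x_1(u),\dots,x_d(u)$ in $\Ru\times\{0,1\}^d$. We regard $x_i(u)$ as the color at $u$ of the wall of direction $i$.

\head{Local rules:}
\begin{itemize}
\item \textbf{First level:} $x_0(u+\e^j)=x_0(u)+\e^j$ for all $j$. If the $i$th coordinate of $x_0(u)$ is odd, then $x_i(u)=\xi_i(v)$ for any $v$ congruent to $x_0(u)$ modulo $T_0$.
\item \textbf{Stars:} every star of $x$ belongs to $S_0$.
\end{itemize}
The model obeys these rules on $\Pos$, which contains arbitrarily large cubes. Hence $X$ is non-empty by compactness.

\subsection{Hierarchical structure}

We say that $x\in X$ is \textbf{correct below $k$} if $x_0=\xi_0$ and $x_i(u)=\xi_i(u)$ whenever $\nu(u_i)<k$. By the first rule, every $x\in X$ has a translate which is correct below $1$. By the next lemma and induction, the same holds with any $k$ in place of $1$.

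\begin{lemma}\label{lem.rigid}
Let $x\in X$ be correct below $k\ge1$. Then:
\begin{itemize}
\item[(a)] along each wall of level at least $k$, the color in $x$ depends only on $\fl{u/2^k}$;
\item[(b)] some translate of $x$ is correct below $k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $u$, choose $u'\in\Pos$ such that the star of $x$ at $u$ is the star of $\xi$ at $u'$. For $i\ne j$ we then have
\[\big(x_j(u-\e^i),\,x_j(u)\big)=\big(\xi_j(u'-\e^i),\,\xi_j(u')\big).\]
Apply~\eqref{eq.digit} to the $i$th coordinate of the bits of these colors, and then to the $i$th coordinate of their parities. This gives two facts about the wall of direction $j$ through $u$.
\begin{itemize}
\item[(C1)] If it has the same bits in $x$ as in $\xi$, then $\nu(u'_i)-\nu(u'_j)$ has the same sign (negative, zero or positive) as $\nu(u_i)-\nu(u_j)$.
\item[(C2)] If it has the same colors in $x$ as in $\xi$, and $\nu(u_i)=\nu(u_j)+1$, then $\nu(u'_i)=\nu(u'_j)+1$.
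\end{itemize}

\begin{enumerate}
\item \textbf{Crossing lower walls.} Suppose that $\nu(u_i)\ge k>\nu(u_j)$. By (C1), $\nu(u'_i)>\nu(u'_j)$. Hence $\xi_i(u'-\e^j)=\xi_i(u')$, that is, $x_i(u-\e^j)=x_i(u)$. Such steps lead from any point $u$ of the wall to $2^k\fl{u/2^k}$, which proves (a).

\item \textbf{The bits of level $k$.} Let $\nu(u_i)=k$ and $j\ne i$. We claim that the bits of $x_i(u)$ are $b_k(u)$. By (a) we may assume that $\nu(u_j)=k-1$. Then (C2) gives $\nu(u'_i)=\nu(u'_j)+1$. So the bits of $x_i(u)=\xi_i(u')$ equal the parity of the label of $\xi_j(u')=x_j(u)=\xi_j(u)$, which is $b_k(u)$. We may therefore apply (C1) to the walls of level $k$.

\item \textbf{One label per cell.} Let $u=2^k(2c+\one)$. By (C1), all the coordinates of $u'$ have the same valuation, so all the colors of the star have the same label. Call it $\mu(c)$. By (a), the walls of level $k$ carry this label throughout the cell $c$.

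\item \textbf{Adjacent cells.} Let $u=2^k(2c+\one+\e^j)$ and $i\ne j$. The labels of $x_i(u-\e^j)$ and $x_i(u)$ are $\mu(c)$ and $\mu(c+\e^j)$. Put $k'=\nu(u'_i)$. By (C1) for the wall of direction $i$, we have $\nu(u'_j)>k'$. So these two labels are $\lambda_{k'}(c')$ and $\lambda_{k'}(c'+\e^j)$ for some $c'$. Thus $\mu$ satisfies (L1).

\item \textbf{Consecutive levels.} Let $u=2^k(2c+\one)+2^{k-1}\e^2$. The labels of $x_1(u)$ and $x_2(u)$ are $\mu(c)$ and $\lambda_{k-1}(2c+\one)$. Put $k'=\nu(u'_1)$. We have $\nu(u'_2)=k'-1$ by (C2), and $b_{k'}(u')=b_k(u)=\one$ by step~2. So these two labels are $\lambda_{k'}(c')$ and $\lambda_{k'-1}(2c'+\one)$ for some $c'$. Thus $\mu$ satisfies (L2).
\end{enumerate}

By Lemma~\ref{lem.labels}, $\mu=\sigma^t\lambda_k$ with $2^{k+1}t\in T_{k-1}\Z^d$. Applying $\sigma^{-2^{k+1}t}$ to $x$ corrects the labels of level $k$. It preserves the bits of level $k$, the lower levels and $x_0$. This proves (b).
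\end{proof}

\subsection{Minimality}

\begin{lemma}\label{lem.minimal}
The blocks of any $x\in X$ are exactly the blocks of $\xi|_\Pos$. In particular, $X$ is minimal.
\end{lemma}

\begin{proof}
A cube in $\Pos$ meets only walls of level less than some $k$, and $x$ has a translate which is correct below $k$. So every block of $\xi|_\Pos$ occurs in $x$.

Conversely, let $W$ be a cube of side at most $2^{h_0}$, where $h_0\ge1$. Define $h_0<h_1<\dots<h_{d+1}$ by $2^{h_{j+1}}=T_{h_j}$. Translating $x$ and $W$ together, we may assume that $x$ is correct below $h_{d+1}$. At most $d$ walls of level at least $h_0$ meet $W$. Hence, for one of the $d+1$ pairs $(h,H)=(h_j,h_{j+1})$, every wall meeting $W$ has level less than $h$ or at least $H$.

Choose $u\in2^H\Z^d$ with $W\subset u+(-2^H,2^H)^d$. By~\eqref{eq.stars}, the star of $x$ at $u$ is the star of $\xi$ at some $u'\in2^H\Pos$. Let $u+v\in W$. Then $u'+v\in\Pos$, and we claim that $x(u+v)=\xi(u'+v)$.

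For the component $x_0$ and for the walls of level less than $h$, this holds because $u'-u\in T_h\Z^d$. If the wall of direction $i$ through $u+v$ has level at least $H$, then $v_i=0$. Put $\epsilon=-\fl{v/2^H}\in\{0,1\}^d$, so that $\epsilon_i=0$. Lemma~\ref{lem.rigid}(a), with $k=H$, gives
\[x_i(u+v)=x_i(u-\epsilon)=\xi_i(u'-\epsilon)=\xi_i(u'+v).\qedhere\]
\end{proof}

\subsection{Counting blocks}

\begin{proof}[End of the proof of Proposition~\ref{prop.tower}]
By Lemma~\ref{lem.minimal}, we have to count the blocks of $\xi$ on the cubes $W=u+[0,2^h)^d$ with $u\in\Pos$.

Let $1\le k\le h$. By periodicity, every $2^{h-k}$-block of $y_k$ occurs on $c+[0,2^{h-k})^d$ for some $c\in\Pos$. For $u=2^kc$, it can be read from $\xi|_W$ at the centers of the cells of level $k-1$. This gives the lower bound.

For the upper bound, note that $\xi|_W$ is determined by the following data.
\begin{itemize}
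\item The residue of $u$ modulo $2^hT_0$, which takes $O(h)$ bits.
\item The colors on the $d$ walls of level at least $h$ that meet $W$. They depend only on $\fl{v/2^h}$, which takes at most $2^d$ values for $v\in W$. This takes $O(1)$ bits.
\item For each $k<h$, the values of $\lambda_k$ on a cube of side $2^{h-k-1}+1$. They are given by $(2r+2)^d$ blocks of $y_k$ of side $2^{h-k}$ and as many blocks of $y_{k+1}$ of side $2^{h-k-1}$.
\end{itemize}
By (T2), each term of the sum in~\eqref{eq.bounds} is at least $1$, so the first two contributions are absorbed in the constant $C$.
\end{proof}

\section{Obstruction}\label{sec.obs}

The first assertion below is proved in~\cite{GS}, where the proof is attributed to P.~Guillon; see also~\cite{DLS}. The second follows from~\cite{Hoc,BJ}.

\begin{proposition}\label{prop.obs}
If $X$ is a minimal $\Z^d$-SFT, then $\log N_n(X)=O(n^{d-1})$, and $n\mapsto N_n(X)$ is computable. Hence $D_h(X)$, if it exists, is a $\Delta_2$-computable number in $[0,d-1]$.
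\end{proposition}

\begin{proof}
Suppose that the forbidden patterns are $r$-blocks. The \emph{shell} of a cube of side $n$ is the set of its points at sup-distance at most $r$ from its complement. It has at most $2drn^{d-1}$ points. For each pattern of $X$ on a shell, fix one $n$-block of $X$ which extends it.

Take a configuration of $X$, cut $\Z^d$ into a grid of cubes of side $n$, and refill each cube with the block fixed for its shell. A cube of side $r$ lies either in one cube of the grid or in the union of the shells, so the new configuration is in $X$. By minimality it contains every $n$-block of $X$. Each occurrence meets at most $2^d$ cubes of the grid, whence
\[N_n(X)\le n^d\,|\A|^{2^d\cdot2drn^{d-1}}.\]

By compactness, one can semi-decide that a block does not occur in $X$, and also that an SFT is empty. By minimality, a block occurs in $X$ if and only if forbidding it makes $X$ empty. So occurrence is decidable and $N_n(X)$ is computable.
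\end{proof}

\section{Realization}\label{sec.real}

The two checkerboard configurations form a minimal SFT of entropy dimension $0$. We now fix a $\Delta_2$-computable number $\alpha\in(0,d-1]$, and put
\[\beta=\frac{\alpha}{d-1-\alpha}\in(0,\infty].\]

\subsection{Abstract of the construction}

We build a tower in which $y_k$ contains synchronized binary counters, each filling a $(d-1)$-dimensional cube of side $2^{\ell_k}$. In a block of side $2^h$ of the resulting SFT, these counters show about $2^{(d-1)\min(\ell_k,h-k)}$ independent digits. If $\ell_k/k\to\beta$, the largest of these numbers is $2^{\alpha h+o(h)}$, as required.

The number $\ell_k$ is the value of a register after $k$ steps of a machine. A register with value $s$ is stored as a grid of mesh $2^s$. Changing its value amounts to changing the mesh by a bounded factor, and it is zero exactly when the mesh is $1$. Both can be handled by a local rule.

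\subsection{The machine}

\begin{lemma}\label{lem.machine}
If $\beta<\infty$, there is a register machine with a non-decreasing register $\ell$ whose value $\ell_k$ after $k$ steps satisfies $\ell_k/k\to\beta$.
\end{lemma}

\begin{proof}
Choose an integer $a>\beta$ and put $\gamma=\beta/(a-\beta)$. This positive number is $\Delta_2$-computable, so there is a computable sequence $(n_j)$ in $\N$ with $n_j/j\to\gamma$.

A first machine works in stages $j=1,2,\dots$, with increments in $\{-1,0,1\}$. Stage $j$ begins with two registers holding $P=n_{j-1}$ and $Q=j$. The machine computes $n_{j-1}$ and $n_j$ in other registers, moves $P$ monotonically to $n_j$, and adds one to $Q$. Along its whole run, $Q\to\infty$ and $P/Q\to\gamma$.

The required machine works in rounds. In each round it first performs one step of the first machine. It then transfers $P$ to a spare register and back, one unit at a time, adding $a$ to $\ell$ at each of these $2P$ steps. Finally it does the same with $Q$, leaving $\ell$ unchanged. Round $n$ lasts $L_n=2(P+Q)+O(1)$ steps. Since $a\gamma/(1+\gamma)=\beta$, it increases $\ell$ by $2aP=(\beta+o(1))L_n$. Hence $\ell_k/k\to\beta$ along the ends of the rounds.

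We have $L_n\to\infty$ and $L_{n+1}-L_n=O(1)$, so $L_{n+1}=o(L_1+\dots+L_n)$. As $\ell$ is non-decreasing, the convergence holds along all $k$.
\end{proof}

If $\beta=\infty$, no computation is needed. We take a single state, a single register $\ell$ and $a=1$, and we replace the run of the machine by the recursion
\[\ell_0=2,\qquad\ell_{k+1}=2^{(d-1)\ell_k}-1.\]
Again $\ell$ is non-decreasing and $\ell_k/k\to\beta$.

In both cases we add a register which is always zero. Let $q_k$ be the state at time $k$, let $s_k$ be the value at time $k$ of a register $s$, and put
\[m_k=2^{\ell_k},\qquad p_k=m_k^{d-1}.\]
We may assume that for all $k$ and all registers $s$,
\begin{equation}\label{eq.sizes}
\ell_k\ge1,\qquad s_k+a+1\le p_k,\qquad s_{k+1}\le p_k-1.
\end{equation}
This is immediate if $\beta=\infty$. If $\beta<\infty$, then $s_k=O(k+1)$ while $p_k$ grows exponentially, so it suffices to discard the beginning of the run.

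\subsection{Description of the layers}

We order the points of a cube $[0,m)^n$ along the usual \textbf{snake}. For $n=1$ this is the natural order. For $n>1$, the snake visits the slices with last coordinate $0,1,\dots,m-1$ in turn, and follows the snake of $[0,m)^{n-1}$ forwards in the even slices and backwards in the odd ones. Consecutive points are adjacent. By induction on $n$, the parities of the coordinates of a point, together with the knowledge of which ones equal $0$ and which ones equal $m-1$, determine whether the point is first or last, and the directions of its predecessor and successor.

For a given $k$, cut each wall of direction $i$ into $(d-1)$-dimensional cubes of side $m_k$, according to the values of $\fl{u_j/m_k}$ for $j\ne i$. Let $\iota_{k,i}(u)\in[0,p_k)$ be the rank of $u$ on the snake of its cube. The symbol $y_k(u)$ has two layers.

\begin{itemize}
\item \textit{Counter layer.} For each direction $i$, it contains the \textbf{digit} $b_{\iota_{k,i}(u)}(u_i)$ and a \textbf{flag}, which is raised if and only if $2^{p_k}$ divides $u_i$. Thus every snake in the wall of direction $i$ through $u$ spells $u_i\bmod2^{p_k}$ in binary.
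\item \textit{Machine layer.} It contains the state $q_k$ and, for each register $s$, the \textbf{display} $\fl{u/2^{s_k}}\bmod2^{a+1}$.
\end{itemize}

The alphabet does not depend on $k$. By~\eqref{eq.sizes}, every vector of $2^{p_k}\Z^d$ is a period of $y_k$, and the flags exclude all other periods. This is (T1). The display of the register which is always zero gives (T2). It remains to prove (T3).

\section{Details of the construction}

We describe the local rule for a pair $(y_k,z)$. It must not depend on $k$, but it may use the following information.

\begin{lemma}\label{lem.read}
The following can be read from $y_k$ within a bounded distance of $2u$, by a procedure independent of $k$ and $u$: the state $q_{k+1}$; the residue $u\bmod2$; and, for each register $s$ and each $i$, whether $2^{s_{k+1}}$ divides $u_i$.
\end{lemma}

\begin{proof}
The register which is always zero displays $2u\bmod2^{a+1}$, which gives $u\bmod2$.

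We have $s_k=0$ if and only if the display of $s$ differs at $2u$ and $2u+\e^1$. Together with $q_k$, these tests give $q_{k+1}$ and each increment $\delta=s_{k+1}-s_k\in[-1,a]$. Now $2^{s_{k+1}}$ divides $u_i$ if and only if $2^{s_k+\delta+1}$ divides $2u_i$. This holds exactly when the $i$th coordinate of the display differs at $2u-\e^i$ and $2u$, and its value at $2u$ is a multiple of $2^{\delta+1}$.

The only remaining case is $s=\ell$ when $\beta=\infty$. Then $\ell_{k+1}=p_k-1$, and the answer is the flag of direction $i$ at $2u$.
\end{proof}

In the rest of this section, the snakes are those of side $m_{k+1}$. By Lemma~\ref{lem.read} at $u$ and $u+\one$, the rule knows whether $u$ is first or last on its snake, and where its predecessor is.

\subsection{Counter layer}

\noindent\textbf{\textit{Symbols:}} a digit and a flag for each direction.

\head{Local rules:} we impose the following for each direction $i$, on the digits, flags and snakes of that direction. We say that the digit \emph{falls} at $u$ if, in $z$, it is $1$ at $u-\e^i$ and $0$ at $u$.
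\begin{itemize}
\item \textbf{Incrementation:} the digits of $z$ at $u-\e^i$ and $u$ differ if and only if $u$ is first on its snake or the digit falls at the predecessor of $u$.
\item \textbf{Overflow:} if $u$ is last on its snake, the flag of $z$ is raised at $u$ if and only if the digit falls at $u$.
\item \textbf{Synchronization:} the flag of $z$ is the same at $u$ and $u+\e^j$, for all $j\ne i$.
\item \textbf{Alignment:} if the flag of $z$ is raised at $u$, then the flag of $y_k$ is raised at $2u$.
\end{itemize}

\head{Global behavior:} the configuration $z=y_{k+1}$ obeys these rules, by~\eqref{eq.digit} and since $p_{k+1}\ge p_k$.

Conversely, suppose that $z$ obeys them. By the first rule, translating a snake by $\e^i$ adds one, modulo $2^{p_{k+1}}$, to the number it spells. By the next two rules, a snake spells zero exactly when the flag of its wall is raised. All the counters of direction $i$ therefore vanish on the same walls. So there is an integer $t_i$ such that every snake in the wall of direction $i$ through $u$ spells $u_i+t_i\bmod2^{p_{k+1}}$.

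Put $t=(t_1,\dots,t_d)$. The alignment rule at $u=-t$, followed by~\eqref{eq.sizes}, gives
\begin{equation}\label{eq.t}
2t\in2^{p_k}\Z^d,\qquad\text{and hence}\quad t\in2^{s_{k+1}}\Z^d\quad\text{for every register }s.
\end{equation}
In particular $t\in m_{k+1}\Z^d$, so translation by $t$ preserves the snakes. Thus $z$ and $\sigma^ty_{k+1}$ have the same counter layer.

\subsection{Machine layer}

\noindent\textbf{\textit{Symbols:}} a state and, for each register, a display in $(\Z/2^{a+1}\Z)^d$.

\head{Local rules:}
\begin{itemize}
\item \textbf{State:} the state in $z$ is $q_{k+1}$.
\item \textbf{Counting:} from $u-\e^i$ to $u$, the $i$th coordinate of the display of $s$ in $z$ increases by one if $2^{s_{k+1}}$ divides $u_i$, and is unchanged otherwise.
\item \textbf{Reset:} this coordinate is zero wherever the flag of direction $i$ of $z$ is raised.
\end{itemize}

\head{Global behavior:} the configuration $z=y_{k+1}$ obeys these rules, since $s_{k+1}+a+1\le p_{k+1}$.

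Conversely, suppose that $z$ obeys the rules of both layers. The $i$th coordinate of the display of $s$ vanishes on the wall $u_i=-t_i$. By the counting rule and~\eqref{eq.t}, it equals $\fl{(u_i+t_i)/2^{s_{k+1}}}\bmod2^{a+1}$ at every $u$. Therefore $z=\sigma^ty_{k+1}$ with $2t\in2^{p_k}\Z^d$.

\medskip
This proves (T3), so $(y_k)$ is a tower.

\section{Properties of the subshifts \texorpdfstring{$X_\alpha$}{X alpha}}\label{sec.prop}

Let $X_\alpha$ be the minimal SFT given by Proposition~\ref{prop.tower}. The renumbering in that proposition does not affect the limit $\ell_k/k\to\beta$, nor the bound $s_k=O(k+1)$ when $\beta<\infty$.

\subsection{Complexity of one level}

\begin{lemma}\label{lem.level}
For all $k\ge0$ and $n\ge1$, we have $\log N_n(y_k)\ge\min(m_k,n)^{d-1}$. If $\beta<\infty$, then also, uniformly in $n$,
\[\log N_n(y_k)\le2d\min(m_k,n)^{d-1}+O(k+1).\]
\end{lemma}

\begin{proof}
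As $t$ ranges over $\Z$, the digits of direction $d$ on $[0,m_k)^{d-1}\times\{t\}$ form every binary pattern. This gives the lower bound.

If $n\ge m_k$, the upper bound holds because $y_k$ has only $2^{dp_k}$ translates. Let $n<m_k$, and consider the block on $W=u+[0,n)^d$. Let $s^*$ be the largest value of a register at time $k$. The residue $u\bmod2^{s^*+a+1}$ takes $O(k+1)$ bits. It determines the machine layer on $W$, the rank of each point on its snakes, and all the digits of rank less than $\ell_k$.

Along a line parallel to $\e^i$, a digit of direction $i$ and rank at least $\ell_k$ can change only at a multiple of $m_k$. Inside $W$ this happens at most once, at a known place. These digits are therefore determined by their values on the two faces of $W$ orthogonal to $\e^i$. Likewise, the flag of direction $i$ can be raised on at most one known wall meeting $W$. So $2n^{d-1}+1$ further bits for each direction determine the block.
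\end{proof}

\subsection{Computation of the entropy dimension}

Put $M_h=\max_{1\le k\le h}\min(\ell_k,h-k)$. By~\eqref{eq.bounds} and Lemma~\ref{lem.level},
\[\log N_{2^h}(X_\alpha)\ge2^{(d-1)M_h}.\]

Suppose that $\beta<\infty$. The same two statements give $\log N_{2^h}(X_\alpha)=O\big(h^2\,2^{(d-1)M_h}\big)$. Since $\max_{k\le h}|\ell_k-\beta k|=o(h)$, we have
\[\lim_{h\to\infty}\frac{M_h}{h}=\max_{0\le\tau\le1}\min(\beta\tau,1-\tau)=\frac{\beta}{1+\beta}=\frac{\alpha}{d-1}.\]
Hence $D_h(X_\alpha)=\alpha$.

Suppose that $\beta=\infty$. For any $\varepsilon\in(0,1)$, the choice $k=\lceil\varepsilon h\rceil$ gives $M_h\ge(1-\varepsilon)h-1$ for all large $h$, so $M_h/h\to1$. Proposition~\ref{prop.obs} gives the matching upper bound, and $D_h(X_\alpha)=d-1=\alpha$.

Every $\Delta_2$-computable number in $[0,d-1]$ is thus the entropy dimension of a minimal $\Z^d$-SFT. Together with Proposition~\ref{prop.obs}, this proves Theorem~\ref{thm.main}. \qed

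\end{document}
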